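\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Calabi-Yau Theorem with Neumann Condition]{The Calabi-Yau Theorem with a Neumann Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
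We solve the Neumann problem for the complex Monge-Amp\`ere equation on every compact Hermitian manifold with strictly pseudoconvex boundary. The homogeneous problem is always solvable, and for general Neumann data we give a necessary and sufficient condition. Neither convexity of the boundary nor a Robin term is required. We also show that the existence theorem of Lions, Trudinger and Urbas, in which an additive constant adjusts the boundary data, fails on some strictly pseudoconvex domains in $\bbC^n$, $n\geq 3$.
\end{abstract}

\keywords{Complex Monge-Amp\`ere equation, Neumann problem, strictly pseudoconvex boundary}
\subjclass[2020]{32W20, 32Q25, 35J66, 35J96}
\maketitle

\section{Introduction}\label{Sec1}

The complex Monge-Amp\`ere equation prescribes the volume form of a metric obtained by adding $\ddb u$ to a given one. On closed K\"ahler manifolds it was solved by Yau \cite{Yau78} (see also Aubin \cite{Aub78}), and on closed Hermitian manifolds by Tosatti and Weinkove \cite{TW10}. The Dirichlet problem is also well understood. Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS85} found smooth solutions on all strictly pseudoconvex domains, and Guan \cite{Gu98} and Guan-Li \cite{GL10} treated general domains and Hermitian manifolds in the presence of a subsolution.

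For the Neumann problem, the known theory rests on real convexity. Lions, Trudinger and Urbas \cite{LTU86} solved the real Monge-Amp\`ere equation on uniformly convex domains. In particular, for any smooth $f>0$ and $\varphi$, they found a constant $s$ and a smooth convex function with $\det D^2u=f$ and $u_\nu=\varphi+s$. Ma-Qiu \cite{MQ19} and Qiu-Xia \cite{QX19} extended these results to $k$-Hessian equations; see \cite{GX18,Guo20} for Riemannian manifolds and \cite{Lyu26} for recent progress. In $\bbC^n$, S.-Y. Li \cite{Li94} studied the Robin condition $u_\nu+\gamma u=\varphi$ on strictly pseudoconvex domains, with $\gamma>0$ large compared with the negative part of the principal curvatures of the boundary. Later work on complex Hessian type equations follows the same scheme; see, e.g., \cite{CCX20,DW21}. It bounds the Hessian by the double normal derivative on the boundary, and the convexity of the boundary, or the size of $\gamma$, enters in this reduction.

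The natural boundary hypothesis for the complex equation is pseudoconvexity, which allows negative principal curvatures. To our knowledge, it has remained open whether the Neumann problem is solvable under strict pseudoconvexity alone, even for $\det(u_{i\bar j})=1$ with constant normal derivative on a domain in $\bbC^n$. This is the problem we settle here.

Let $M$ be the closure of a connected, relatively compact open set with smooth nonempty boundary in a complex manifold of dimension $n\geq2$. Let $\omega$ be a smooth Hermitian metric on $M$, and let $\nu$ be the corresponding outer unit normal of $\partial M$.

\begin{thm}\label{thm-CY}
Let $\partial M$ be strictly pseudoconvex. For every $f\in C^\infty(M)$ there exist a unique constant $c$ and a function $u\in C^\infty(M)$, unique up to an additive constant, such that $\omega+\ddb u>0$ on $M$ and
\[
\left\{
\begin{aligned}
(\omega+\ddb u)^n&=e^{f+c}\omega^n, &&\text{in } M,\\
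u_\nu&=0, &&\text{on }\partial M.
\end{aligned}
\right.
\]
\end{thm}

To treat general data, fix a smooth real $(1,1)$-form $\chi$ on $M$ and put $\chi_u=\chi+\ddb u$. We call $u\in C^2(M)$ \emph{admissible} if $\chi_u>0$ on $M$, including the boundary. For $\kappa\geq0$ and $\varphi\in C^\infty(\partial M)$, consider
\begin{equation}\label{NP}
\left\{
\begin{aligned}
\chi_u^n&=e^{f+\kappa u+c}\omega^n, &&\text{in } M,\\
u_\nu&=\varphi, &&\text{on }\partial M.
\end{aligned}
\right.
\end{equation}

\begin{thm}\label{thm-main}
Let $\partial M$ be strictly pseudoconvex. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an admissible $v\in C^2(M)$ with $v_\nu\leq\varphi$ on $\partial M$.
\item[(ii)] For every $f\in C^\infty(M)$ and $\kappa\geq0$, there are a constant $c$ and an admissible $u\in C^\infty(M)$ satisfying \eqref{NP}.
\end{enumerate}
If $\kappa=0$, then $c$ is unique and $u$ is unique up to an additive constant. If $\kappa>0$, one may take $c=0$, and then $u$ is unique.
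\end{thm}

If (i) fails, then \eqref{NP} has no admissible $C^2$ solution for any $f$. Theorem \ref{thm-CY} is the case $\chi=\omega$, $\varphi=0$, $v=0$. If $\omega$ is K\"ahler and $\operatorname{Ric}(\omega)+\kappa\omega=\ddb f$, the same choice gives a K\"ahler-Einstein metric $\omega+\ddb u$ with Einstein constant $-\kappa$ and $u_\nu=0$. For domains we obtain the following.

\begin{cor}\label{cor-domain}
Let $\Omega\subset\bbC^n$ be a smooth, bounded, strictly pseudoconvex domain. Let $f\in C^\infty(\overline\Omega)$ and $\varphi\in C^\infty(\partial\Omega)$ be positive. Then there exist a unique $\Lambda>0$ and a plurisubharmonic $u\in C^\infty(\overline\Omega)$, unique up to an additive constant, with $\det(u_{i\bar j})=f$ in $\Omega$ and $u_\nu=\Lambda\varphi$ on $\partial\Omega$.
\end{cor}

In view of \cite{LTU86}, one might expect that an additive constant in the boundary data always gives a smooth solution as well. This is false.

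\begin{thm}\label{thm-counter}
Let $n\geq3$. There exist a smooth, bounded, strictly pseudoconvex domain $\Omega\subset\bbC^n$, a positive $f\in C^\infty(\overline\Omega)$, and $\varphi\in C^\infty(\partial\Omega)$ such that
\begin{equation}\label{LTU-problem}
\left\{
\begin{aligned}
\det(u_{i\bar j})&=f, &&\text{in }\Omega,\\
u_\nu&=\varphi+s, &&\text{on }\partial\Omega
\end{aligned}
\right.
\end{equation}
has no plurisubharmonic solution $u\in C^2(\overline\Omega)$ for any $s\in\bbR$.
\end{thm}

We do not know whether such an example exists for $n=2$.

Our approach comes from the work of J. Hu, Y. Hu and Ivaki \cite{HHI25} on capillary $L_p$ Minkowski flows. Their support function $h$ has positive conormal derivative, so adding a large multiple of $-\log h$ to a test function moves its maximum off the boundary \cite[Lem. 4.4]{HHI25}. They obtain the $C^2$ estimate by showing that one test function has no large boundary maximum \cite[Lem. 4.5]{HHI25}, with no reduction to the double normal derivative. In our setting $u-v$ takes the place of $\log h$. A large multiple of it outweighs the negative principal curvatures of $\partial M$. In the interior it has the favorable sign, as in Yau's estimate.

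Two difficulties remain. First, the boundary condition couples the complex Hessian to the full real Hessian, and the double normal derivative may be comparable to the latter. We therefore measure the real Hessian in an auxiliary Hermitian metric in which the complex normal direction is very long. A local barrier then excludes the normal direction at a boundary maximum. Second, the interior estimate must hold for this metric and for a large weight. We achieve this by differentiating along holomorphic vector fields whose length absorbs the weight to first order.

Several other ingredients have precedents. The $C^0$ estimate is B\l ocki's argument \cite{Bl05} in the form given by Sz\'ekelyhidi \cite{Sz18}; see Guo \cite{Guo20} for real Neumann problems. The test function for the gradient is modeled on \cite{Bl09}. Weighted estimates for the real Hessian on closed manifolds are due to Chu, Tosatti and Weinkove \cite{CTW19}, and the first order correction of the Hessian is taken from \cite{LTU86}. Differentiation along symmetries of the equation is used, e.g., in \cite{BT76,ITW04}. Theorem \ref{thm-counter} uses a variant of the singular solutions in \cite{P78,Bl99}; the closest earlier example is that of Lyu \cite{Lyu26} for real $k$-Hessian equations.

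Section \ref{Sec2} fixes the notation and records the boundary identities. In Section \ref{Sec3}, we differentiate the equation along holomorphic vector fields. The a priori estimates are proved in Section \ref{Sec4}, and the theorems in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

Let $g$ be the Riemannian metric of $\omega$, $\nabla$ its Levi-Civita connection, and $J$ the complex structure. Fix $\rho\in C^\infty(M)$ with $\rho=-\operatorname{dist}(\cdot,\partial M)$ near $\partial M$, and extend $\nu$ as $\nabla\rho$. Then $\nabla^2\rho(\nu,\cdot)=0$ near $\partial M$. By strict pseudoconvexity, there are $\sigma\in(0,1]$ and $K_0>0$ such that
\begin{equation}\label{spc}
\ddb\rho+K_0\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho\geq2\sigma\omega\quad\text{near }\partial M.
\end{equation}

We cover $M$ by finitely many holomorphic charts of the ambient manifold. After a translation, every point of $M$ is the center of a coordinate ball of uniform size. Latin indices refer to complex coordinates and Greek indices to the underlying real coordinates. We write $D^2u=(u_{\alpha\beta})$ for the real coordinate Hessian, and $B_r=\{|z|<r\}$.

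Extend $\varphi$ smoothly to $M$. Replacing $(u,v,\chi,f)$ by
\begin{equation}\label{reduction}
\big(u-\varphi\rho,\ v-\varphi\rho,\ \chi+\ddb(\varphi\rho),\ f+\kappa\varphi\rho\big)
\end{equation}
reduces \eqref{NP} to the case $\varphi=0$. Thus, until the end of Section \ref{Sec4}, we assume that $u\in C^\infty(M)$ is admissible and satisfies
\begin{equation}\label{NP0}
\chi_u^n=e^{\psi}\omega^n\ \text{ in }M,\qquad u_\nu=0\ \text{ on }\partial M,
\end{equation}
where $\psi:=f+\kappa u+c$ and $0\leq\kappa\leq\kappa_0$. We also assume that $v\in C^\infty(M)$ and $\delta>0$ satisfy
\begin{equation}\label{sub}
\chi_v\geq\delta\omega\ \text{ in }M,\qquad v_\nu\leq-\delta\ \text{ on }\partial M.
\end{equation}
After changing $c$, we may normalize $\max u=0$ and $\min v=0$. The letter $C$ denotes positive constants depending only on $(M,\omega)$, $\delta$, $\kappa_0$ and bounds for the $C^2$ norms of $\chi$, $f$, $v$. They do not depend on $c$ or $\kappa$.

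For a function $\phi$, put
\[
L\phi=\tr_{\chi_u}(\ddb\phi),\qquad
\|\partial\phi\|^2=\tr_{\chi_u}\big(\sqrt{-1}\,\partial\phi\wedge\overline{\partial\phi}\big),\qquad
\cT=\tr_{\chi_u}\omega.
\]
By \eqref{sub}, the function $w:=u-v\leq0$ satisfies
\begin{equation}\label{w}
Lw\leq n-\delta\cT\ \text{ in }M,\qquad w_\nu\geq\delta\ \text{ on }\partial M.
\end{equation}

Now set $h=g(\nu,\nabla u)$. This function vanishes on $\partial M$. Hence, for $\tau$ tangent to $\partial M$, we have $\tau h=0$ and $\nabla^2h(\tau,\tau)=h_\nu\nabla^2\rho(\tau,\tau)$, where $h_\nu=\nabla^2u(\nu,\nu)$. Since $\nabla u$ is tangent to $\partial M$, it follows that on $\partial M$
\begin{align}
\nabla^2u(\nu,\tau)&=-\nabla^2\rho(\nabla u,\tau),\label{bd1}\\
\nabla_\nu|\nabla u|^2&=-2\nabla^2\rho(\nabla u,\nabla u),\label{bd2}\\
|(\nabla_\nu\nabla^2u)(\tau,\tau)|&\leq C\big(|\nabla u|+|\nabla^2u|\big)|\tau|^2.\label{bd3}
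\end{align}
In the last line we also used the Ricci identity.

\section{Holomorphic Variations}\label{Sec3}

We call a real vector field \emph{holomorphic} if its $(1,0)$-part is holomorphic. We write $\Lie_Y$ for the Lie derivative and $\dv$ for the divergence with respect to $\omega^n$.

\begin{lemma}\label{lem-var}
Let $Y$ be a holomorphic vector field near an interior point of $M$. Then
\begin{align}
L(Yu)&=Y\psi+\dv Y-\tr_{\chi_u}(\Lie_Y\chi),\label{var1}\\
L(YYu)&\geq YY\psi+Y\dv Y-\tr_{\chi_u}(\Lie_Y\Lie_Y\chi).\label{var2}
\end{align}
\end{lemma}

\begin{proof}
The local flow $\Phi_t$ of $Y$ is holomorphic. Hence
\[
\Theta_t:=\Phi_t^*\chi_u=\Phi_t^*\chi+\ddb(u\circ\Phi_t)
\]
is a positive $(1,1)$-form, and by \eqref{NP0},
\[
\log\frac{\Theta_t^n}{\omega^n}=\psi\circ\Phi_t+\int_0^t(\dv Y)\circ\Phi_s\,ds.
\]
At $t=0$, the first derivative of the left-hand side is $\tr_{\chi_u}\dot\Theta_0$. Since $\log\det$ is concave, the second derivative is at most $\tr_{\chi_u}\ddot\Theta_0$. These are \eqref{var1} and \eqref{var2}.
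\end{proof}

We apply the lemma to the following fields. In a chart centered at $x_0$, let $\xi\neq0$ be a real vector field with constant coefficients, and let $p$ be a real covector. Let $\zeta$ be the complex linear function with $d\re\zeta=p$, and define
\begin{equation}\label{Y}
Y=(1+\re\zeta)\,\xi+(\im\zeta)\,J\xi.
\end{equation}
Then $Y^{1,0}=(1+\zeta)\xi^{1,0}$, so $Y$ is holomorphic, and $Y(x_0)=\xi$.

\begin{lemma}\label{lem-length}
For any Hermitian metric $G$, we have at $x_0$
\[
d\log|Y|_G=p+d\log|\xi|_G,\qquad L\log|Y|_G=L\log|\xi|_G.
\]
\end{lemma}

\begin{proof}
Since $G$ is Hermitian, $|Y|_G=|1+\zeta|\,|\xi|_G$. The function $\log|1+\zeta|$ is pluriharmonic near $x_0$, and its differential at $x_0$ is $p$.
\end{proof}

Thus the differential of $\log|Y|_G$ at $x_0$ can be prescribed freely without changing $L\log|Y|_G$.

\section{Regularity Estimates}\label{Sec4}

\subsection{Regularity Estimates I}
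We begin with $u$ and its gradient. Pseudoconvexity is not used in this subsection.

\begin{lemma}\label{lem-C0}
Suppose \eqref{NP0} and \eqref{sub} hold. Then $|\psi|\leq C$ and $\osc u\leq C$.
\end{lemma}

\begin{proof}
Since $w_\nu>0$, the minimum of $w$ is attained at an interior point $x_1$. There $\chi_u\geq\chi_v\geq\delta\omega$, so $\psi(x_1)\geq-C$. As $u\geq u(x_1)-\osc v$ and $\kappa\geq0$, we get $\psi\geq-C$ on $M$. Similarly, $(u-\rho)_\nu=-1$, so $u-\rho$ attains its maximum at an interior point, where $0<\chi_u\leq\chi_\rho$. This gives $\psi\leq C$ on $M$.

Next, admissibility gives $\tr_\omega(\ddb u)\geq-C$. In Fermi coordinates along $\partial M$, the even reflection of $u$ is $C^2$, because $u_\nu=0$. It satisfies a uniformly elliptic inequality of the same form, with bounded measurable coefficients. The weak Harnack inequality \cite[Thm. 9.22]{GT01} bounds, for some $q>0$, the local $L^q$ norm of a nonnegative supersolution in terms of its infimum and the right-hand side. Applying it to $-u$ along a chain of balls and using $\max u=0$, we obtain
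\begin{equation}\label{Lq}
\int_M|w|^q\,\omega^n\leq C.
\end{equation}

Take a chart centered at $x_1$, fix small uniform constants $\eps,r\in(0,1)$, and put $\tilde w=w+\eps|z|^2$. Let $\ell$ be a real linear function with $|D\ell|<\eps r$, and consider $\tilde w-\ell$ on $M\cap\overline B_r$. On $M\cap\partial B_r$ it is larger than its value at $x_1$. On $\partial M\cap B_r$ its outer normal derivative is at least $\delta-C\eps r>0$. Hence its minimum is attained at a point of
\[
P=\{x\in B_r\cap\operatorname{int}M:\ D^2\tilde w(x)\geq0,\ w(x)\leq w(x_1)+1\}.
\]
Thus $D\tilde w(P)$ contains a ball of radius $\eps r$.

For $\eps$ small, we have $\chi_u\geq\frac\delta2\omega+\ddb\tilde w\geq\frac\delta2\omega$ on $P$. Together with $\psi\leq C$, this gives $\chi_u\leq C\omega$ on $P$. So the trace of the nonnegative matrix $D^2\tilde w$ is bounded on $P$, and hence so is its determinant. By the area formula, $|P|\geq1/C$. Now \eqref{Lq} and the definition of $P$ yield $w(x_1)\geq-C$.
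\end{proof}

The bound on $\psi$ implies $\cT\geq1/C$ and $\chi_u\leq C\cT^{n-1}\omega$. In particular, for every real function $\phi$,
\begin{equation}\label{compare}
|\nabla\phi|^2\leq C\,\cT^{n-1}\|\partial\phi\|^2.
\end{equation}

\begin{lemma}\label{lem-C1}
Suppose \eqref{NP0} and \eqref{sub} hold. Then $|\nabla u|\leq C$.
\end{lemma}

\begin{proof}
Consider
\[
Q=\log|\nabla u|-\eta(w),\qquad \eta(s)=As-\tfrac12s^2,
\]
where $A\geq1$ will be chosen. By Lemma \ref{lem-C0}, $A\leq\eta'(w)\leq A+C$. We write $C_A$ for constants that may also depend on $A$. Let $Q$ attain its maximum at $x_0$. It suffices to bound $N:=|\nabla u|(x_0)$, and we may assume $N\geq1$.

By \eqref{bd2} and \eqref{w}, $Q_\nu\leq C-A\delta$ on $\partial M$. So $x_0$ is an interior point if $A$ is large. In a chart centered at $x_0$, let $\xi$ be the constant field equal to $\nabla u/N$ at $x_0$. Define $Y$ by \eqref{Y} with
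\[
p=-\big(d\log|\xi|+\eta'(w)\,dw\big)(x_0).
\]
Since $Yu\leq|Y||\nabla u|$, with equality at $x_0$, the function
\[
\log(Yu)-\log|Y|-\eta(w)
\]
has a local maximum at $x_0$. By Lemma \ref{lem-length} and the choice of $p$, we have $d(Yu)=0$ at $x_0$. Using Lemma \ref{lem-length} again, together with \eqref{w} and $\eta''=-1$, we find at $x_0$
\begin{equation}\label{C1-max}
0\geq\frac{L(Yu)}{N}+(A\delta-C)\cT+\|\partial w\|^2-C_A.
\end{equation}

We estimate the terms in \eqref{var1} at $x_0$. We have $Y\psi=\xi f+\kappa N\geq-C$ and $|\dv Y|\leq C(1+|p|)\leq C_AN$. Moreover,
\[
(\Lie_Y\chi)_{i\bar j}=\xi(\chi_{i\bar j})+\zeta_i\,\xi^k\chi_{k\bar j}+\overline{\zeta_j\,\xi^k}\,\chi_{i\bar k},
\]
and $\|\partial\zeta\|\leq C\sqrt{\cT}+C_A\|\partial w\|$. Therefore,
\[
|\tr_{\chi_u}(\Lie_Y\chi)|\leq C\cT+C\sqrt{\cT}\,\|\partial\zeta\|\leq C_A\big(\cT+\|\partial w\|^2\big).
\]
Substituting into \eqref{C1-max} gives
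\[
0\geq\Big(A\delta-C-\frac{C_A}{N}\Big)\cT+\Big(1-\frac{C_A}{N}\Big)\|\partial w\|^2-C_A.
\]
Fix $A$ with $A\delta\geq C+1$. Then either $N\leq2C_A$, or $\cT+\|\partial w\|^2\leq2C_A$ at $x_0$. In the second case, \eqref{compare} bounds $|\nabla w|(x_0)$, and hence $N$.
\end{proof}

\subsection{Regularity Estimates II}
We now estimate the full real Hessian. In a chart, put $\cE=\sum_\gamma\|\partial u_\gamma\|^2$. Applying \eqref{var1} to the coordinate fields and using Lemma \ref{lem-C1}, we get
\begin{equation}\label{Lu}
|Lu_\gamma|\leq C\cT.
\end{equation}
Write $|\nabla u|^2=g^{\alpha\beta}u_\alpha u_\beta$. By \eqref{Lu} and the Cauchy-Schwarz inequality, there is a uniform constant $C_0\geq1$ such that
\begin{equation}\label{Lgrad}
L|\nabla u|^2\geq\frac{\cE}{C_0}-C_0\cT,\qquad
\big\|\partial|\nabla u|^2\big\|^2\leq C_0(\cE+\cT).
\end{equation}

\begin{lemma}\label{lem-C2}
Suppose \eqref{spc}, \eqref{NP0} and \eqref{sub} hold. Then $|\nabla^2u|\leq C$.
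\end{lemma}

\begin{proof}
For $m\geq1$, define the Hermitian metric
\[
G=g+m^2\big(d\rho\otimes d\rho+(d\rho\circ J)\otimes(d\rho\circ J)\big)
\]
and the symmetric tensor
\[
W=\nabla^2u+d\rho\otimes\nabla^2\rho(\nabla u,\cdot)+\nabla^2\rho(\nabla u,\cdot)\otimes d\rho.
\]
In a chart, $W_{\alpha\beta}=u_{\alpha\beta}+S_{\alpha\beta}^\gamma u_\gamma$, with smooth coefficients $S$ depending only on $(M,\omega)$. By \eqref{bd1}, for $\tau$ tangent to $\partial M$,
\begin{equation}\label{split}
W(\nu,\tau)=G(\nu,\tau)=0,\qquad W(\nu,\nu)=h_\nu,\qquad G(\nu,\nu)=1+m^2.
\end{equation}

Let $\lambda(x)=\max\{W(\xi,\xi):\xi\in T_xM,\ |\xi|_G=1\}$. Admissibility gives
\[
D^2u(\xi,\xi)+D^2u(J\xi,J\xi)\geq-C|\xi|^2,
\]
while $|J\xi|_G=|\xi|_G\geq|\xi|$. Hence an upper bound for $\lambda$ controls the Hessian from both sides:
\begin{equation}\label{two-sided}
|D^2u(\xi,\xi')|\leq C\max\{\lambda,1\}\,|\xi|_G|\xi'|_G,
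\end{equation}
with $C$ independent of $m$. It remains to bound $\lambda$ from above.

On the set $\{\lambda>0\}$, which we may assume to be nonempty, consider
\[
Q=\log\lambda+\eps|\nabla u|^2-Aw,\qquad \eps=\frac1{2C_0^2}.
\]
We will choose $m$ first and then $A\geq1$. Constants $C$, $C_1$ are independent of both, $C_m$ may depend on $m$, and $C_A$ may depend on $m$ and $A$. Let $Q$ attain its maximum at $x_0$. It suffices to bound $\lambda_0:=\lambda(x_0)$, and we may assume $\lambda_0\geq1$.

\begin{claim}
We can fix $m$ so that the following holds for every sufficiently large $A$: if $\lambda_0\geq C_A$, then $x_0\notin\partial M$.
\end{claim}

Suppose $x_0\in\partial M$. By \eqref{split}, the maximum defining $\lambda_0$ is attained either at a multiple of $\nu$ or at a vector tangent to $\partial M$.

\smallskip
\noindent\emph{Case 1:} the maximum is attained at a multiple of $\nu$. Then
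\begin{equation}\label{normal}
h_\nu(x_0)=(1+m^2)\lambda_0.
\end{equation}
Put $K=K_0+m^2$. In a chart centered at $x_0$, choose $r\leq1/A$, depending only on $(M,\omega)$, $m$ and $A$, so that \eqref{spc} holds and $-\frac1{4K}\leq\rho\leq0$ on $M\cap\overline B_r$. By Lemma \ref{lem-C1}, $A|w-w(x_0)|\leq C$ on this set. Since $Q\leq Q(x_0)$, we conclude that
\begin{equation}\label{local}
\lambda\leq C\lambda_0\quad\text{on }M\cap\overline B_r.
\end{equation}

Let $\cN=\|\partial\rho\|^2$. At a point of $B_r\cap\operatorname{int}M$, let $X_1,\dots,X_{2n}$ be an orthonormal basis for the Riemannian metric associated with $\chi_u$. Then
\[
\sum_a|X_a|_G^2\leq C(\cT+m^2\cN).
\]
Since $h=\nu^\gamma u_\gamma$, the product rule and \eqref{Lu} give
\[
|Lh|\leq C\cT+C\sum_a\big|D^2u\big(X_a,X_a(\nu^\gamma)\partial_\gamma\big)\big|.
\]
We have $|X_a(\nu^\gamma)\partial_\gamma|_G\leq Cm|X_a|\leq Cm|X_a|_G$. By \eqref{two-sided} and \eqref{local}, it follows that
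\begin{equation}\label{Lh}
|Lh|\leq C_1m\lambda_0(\cT+m^2\cN).
\end{equation}
Note that the factor in front of the bracket is only linear in $m$.

The function $b=\rho+K\rho^2$ is nonpositive on $M\cap\overline B_r$, where $\frac12\leq1+2K\rho\leq1$. By \eqref{spc},
\begin{equation}\label{Lb}
Lb=(1+2K\rho)L\rho+2K\cN\geq\sigma\cT+(2K-K_0)\cN\geq\sigma(\cT+m^2\cN).
\end{equation}
Define
\[
\Psi=-h+\frac{2C_1}{\sigma}m\lambda_0\,b-\frac{\max_M|h|}{r^2}|z|^2.
\]
Then $\Psi\leq0$ on $\partial M\cap\overline B_r$ and on $M\cap\partial B_r$, and $\Psi(x_0)=0$. By \eqref{Lh} and \eqref{Lb},
\[
L\Psi\geq\big(C_1m\lambda_0-Cr^{-2}\big)\cT>0,
\]
provided $\lambda_0\geq C_A$. The maximum principle gives $\Psi\leq0$ on $M\cap\overline B_r$, so $\Psi_\nu(x_0)\geq0$. In view of \eqref{normal}, this reads
\[
(1+m^2)\lambda_0\leq\frac{2C_1}{\sigma}m\lambda_0.
\]
Since $C_1$ is independent of $m$ and $A$, we may now fix $m=1+2C_1/\sigma$, and we reach a contradiction.

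\smallskip
\noindent\emph{Case 2:} the maximum is attained at $\tau\in T_{x_0}\partial M$ with $|\tau|_G=1$. Extend $\tau$ by parallel transport along the inward normal geodesic. Along this geodesic, the function
\[
\log W(\tau,\tau)-\log|\tau|_G^2+\eps|\nabla u|^2-Aw
\]
has a local maximum at $x_0$, so its outer normal derivative there is nonnegative. By \eqref{bd3} and \eqref{two-sided}, we have $|(\nabla_\nu W)(\tau,\tau)|\leq C_m\lambda_0$ at $x_0$. Using also \eqref{bd2} and \eqref{w}, we obtain
\[
0\leq C_m-A\delta.
\]
This is impossible for large $A$, and the claim is proved.

\smallskip
We may therefore assume that $x_0$ is an interior point. In a chart centered at $x_0$, let $\xi$ be a constant field with $|\xi|_G=1$ and $W(\xi,\xi)=\lambda_0$ at $x_0$. Define $Y$ by \eqref{Y} with
\[
p=-\Big(d\log|\xi|_G+\frac A2\,dw\Big)(x_0).
\]
By Lemma \ref{lem-C1}, $|p|\leq C_A$. So the coefficients of $Y$ and all their derivatives are bounded by $C_A$. The function
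\[
\widetilde Q=\log W(Y,Y)-2\log|Y|_G+\eps|\nabla u|^2-Aw
\]
satisfies $\widetilde Q\leq Q$ near $x_0$, with equality at $x_0$. Hence it has a local maximum at $x_0$. By Lemma \ref{lem-length} and the choice of $p$, at $x_0$ we have
\begin{equation}\label{critical}
d\log W(Y,Y)=-\eps\,d|\nabla u|^2,\qquad 2L\log|Y|_G\leq C_m\cT.
\end{equation}
In particular, the constant $A$ appears in neither relation.

Next, write
\[
W(Y,Y)=YYu+\beta^\gamma u_\gamma,\qquad
\beta^\gamma=S^\gamma_{\alpha\alpha'}Y^\alpha Y^{\alpha'}-Y(Y^\gamma).
\]
The functions $\beta^\gamma$ are bounded in $C^2$ by $C_A$. At $x_0$ we have $YYu\geq\lambda_0-C_A$, so $YY\psi=YYf+\kappa YYu\geq-C_A$. Hence \eqref{var2} gives $L(YYu)\geq-C_A\cT$. By \eqref{Lu}, $|L(\beta^\gamma u_\gamma)|\leq C_A(\cT+\cE)$. Combining these with \eqref{critical} and \eqref{Lgrad}, we get
\begin{align*}
L\log W(Y,Y)&=\frac{LW(Y,Y)}{\lambda_0}-\eps^2\big\|\partial|\nabla u|^2\big\|^2\\
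&\geq-\Big(\frac{C_A}{\lambda_0}+C_0\eps^2\Big)(\cE+\cT).
\end{align*}
Therefore, by \eqref{w}, \eqref{Lgrad}, \eqref{critical} and the choice of $\eps$, at $x_0$
\[
0\geq L\widetilde Q\geq\Big(\frac{\eps}{2C_0}-\frac{C_A}{\lambda_0}\Big)\cE+\Big(A\delta-C_m-\frac{C_A}{\lambda_0}\Big)\cT-nA.
\]
Fix $A$ so that the claim holds and $A\delta\geq C_m+1$. Then either $\lambda_0$ is bounded, or $\cE+\cT\leq C_A$ at $x_0$. In the second case, \eqref{compare} applied to each $u_\gamma$ gives $|D^2u|^2\leq C\cT^{n-1}\cE\leq C_A$ at $x_0$. So $\lambda_0$ is bounded in both cases.
\end{proof}

\section{Existence and Non-existence}\label{Sec5}

By Lemmas \ref{lem-C0}--\ref{lem-C2}, we have $C^{-1}\omega\leq\chi_u\leq C\omega$. In each chart, the equation
\[
\log\det(\chi_{i\bar j}+u_{i\bar j})=\psi+\log\det(g_{i\bar j})
\]
is therefore uniformly elliptic along the solution, and its left-hand side is concave in the real Hessian. For smooth, concave, uniformly elliptic equations with a smooth oblique boundary condition, a $C^2$ bound for a smooth solution implies a $C^{2,\alpha}$ bound up to the boundary for some $\alpha\in(0,1)$. This is the Evans-Krylov theorem \cite[Ch. 17]{GT01} in the interior and the theorem of Lieberman and Trudinger \cite{LT86} at the boundary. Schauder theory then bounds $u-\max u$ in every $C^k(M)$, uniformly for $\kappa\in[0,\kappa_0]$ and for data $(\chi,f,v)$ in bounded subsets of $C^\infty$ with a fixed $\delta$.

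\begin{proof}[Proof of Theorem \ref{thm-main}]
If (ii) holds, any solution serves as $v$ in (i). Conversely, assume (i). Subtracting a small multiple of $\rho$ from $v$ and approximating in $C^2(M)$, we may assume that $v$ is smooth and that, for some $\delta>0$,
\[
\chi_v\geq\delta\omega,\qquad v_\nu\leq\varphi-\delta.
\]
Decreasing $\delta$, we may also assume that $u_0:=v+\delta\rho$ is admissible.

First let $\kappa>0$. For $t\in[0,1]$, consider \eqref{NP} with $c=0$ and the data
\[
f_t=(1-t)\Big(\log\frac{\chi_{u_0}^n}{\omega^n}-\kappa u_0\Big)+tf,\qquad
\varphi_t=(1-t)(v_\nu+\delta)+t\varphi.
\]
Let $I$ be the set of $t$ for which there is a smooth admissible solution. Since $u_0$ is a solution for $t=0$, we have $0\in I$. The linearized operator
\[
\phi\mapsto(L\phi-\kappa\phi,\ \phi_\nu)
\]
is an isomorphism from $C^{2,\alpha}(M)$ onto $C^{\alpha}(M)\times C^{1,\alpha}(\partial M)$, by the maximum principle and Schauder theory. Admissible $C^{2,\alpha}$ solutions are smooth, so $I$ is open.

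For all $t$ we have $v_\nu\leq\varphi_t-\delta$. After the reduction \eqref{reduction}, the estimates above thus hold uniformly in $t$. The bound on $\psi$ controls $\kappa u$, and hence $u$ itself. So $I$ is closed, and $1\in I$.

Now let $u_\kappa$ denote this solution for $\kappa\in(0,1]$. The functions $u_\kappa-\max u_\kappa$ are bounded in every $C^k(M)$, the forms $\chi_{u_\kappa}$ are uniformly positive, and $\kappa\max u_\kappa$ is bounded by Lemma \ref{lem-C0}. Along a sequence $\kappa\to0$, we obtain limits $u$ and $c$ that solve \eqref{NP} with $\kappa=0$.

Finally, let $(u_1,c_1)$ and $(u_2,c_2)$ be admissible $C^2$ solutions with $c_1\geq c_2$. The difference $\phi=u_1-u_2$ satisfies
\[
a^{i\bar j}\phi_{i\bar j}-\kappa\phi=c_1-c_2,\qquad\phi_\nu=0,
\]
where $(a^{i\bar j})$ is the average of the inverses of the forms on the segment from $\chi_{u_2}$ to $\chi_{u_1}$. If $\kappa=0$, the strong maximum principle and Hopf's lemma show that $\phi$ is constant, and so $c_1=c_2$. If $\kappa>0$ and $c_1=c_2=0$, they show that $\phi=0$.
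\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm-CY} and Corollary \ref{cor-domain}]
For the theorem, apply Theorem \ref{thm-main} with $\chi=\omega$, $\varphi=0$, $\kappa=0$ and $v=0$. For the corollary, take the Euclidean metric, $\chi=0$, $\kappa=0$ and $v=\eps|z|^2$. Since $\varphi>0$, condition (i) holds for small $\eps>0$. We obtain a unique $c$ and a function $\tilde u$, unique up to a constant, with $\det(\tilde u_{i\bar j})=e^cf$ and $\tilde u_\nu=\varphi$. Put $\Lambda=e^{-c/n}$ and $u=\Lambda\tilde u$. Reversing this scaling gives the uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Write $z=(x+\sqrt{-1}\,y,z_n)$ with $x,y\in\bbR^{n-1}$. Put $a=2-\frac2n\in(1,2)$ and
\[
U=|y|^ae^{|z_n|^2}\in C^1(\bbC^n).
\]
At a point with $y\neq0$, rotate $\bbR^{n-1}$ so that $y$ points in the first coordinate direction. Then $e^{-|z_n|^2}(U_{i\bar j})$ consists of $n-2$ diagonal entries $\frac a4|y|^{a-2}$ and one $2\times2$ block. The block has diagonal entries $\frac{a(a-1)}4|y|^{a-2}$ and $(1+|z_n|^2)|y|^a$, and off-diagonal entries of modulus $\frac a2|y|^{a-1}|z_n|$. Since $na=2n-2$, we find
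\[
\det(U_{i\bar j})=f:=\Big(\frac a4\Big)^{n-1}e^{n|z_n|^2}\big(a-1-|z_n|^2\big).
\]
In particular, $U$ is strictly plurisubharmonic where $y\neq0$ and $|z_n|^2<a-1$.

Choose a smooth convex function $\vartheta$ on $[0,\infty)$ that vanishes on $[0,1]$ and is positive on $(1,\infty)$. For $\eps\in(0,1)$, define
\[
\varrho=|z_n|^2e^{-2|y|^2/a}+|x|^2+\vartheta(|y|^2),\qquad\Omega=\{\varrho<\eps\}.
\]
The set $\Omega$ is connected, since one can first shrink $(x,z_n)$ to zero and then $y$. On $\overline\Omega$, $|x|$ and $|y|$ are bounded independently of $\eps$, and $|z_n|^2\leq C\eps$. On $\{\varrho=\eps\}$ we have $d\varrho\neq0$. This is clear if $(x,z_n)\neq0$, and otherwise $\vartheta(|y|^2)=\eps$ forces $\vartheta'(|y|^2)>0$.

The complex Hessian of $\varrho$ is positive definite on $\{z_n=0\}$. Thus, for small $\eps$, the domain $\Omega$ is smooth, bounded and strictly pseudoconvex, and $f>0$ on $\overline\Omega$. For $0<|y|<1$, we calculate
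\[
\nabla\varrho\cdot\nabla U=Ue^{-2|y|^2/a}\big(-4|z_n|^2+4|z_n|^2\big)=0.
\]
Hence $\varphi:=U_\nu$ vanishes on $\partial\Omega\cap\{|y|<1\}$, and so $\varphi\in C^\infty(\partial\Omega)$.

Suppose that a plurisubharmonic $u\in C^2(\overline\Omega)$ solves \eqref{LTU-problem}. The disc $\{x=y=0,\ |z_n|^2\leq\eps\}$ meets $\partial\Omega$ orthogonally, and $\varphi=0$ on its boundary. Since $u_{n\bar n}>0$, the divergence theorem on this disc gives $s>0$.

On the other hand, let $t\in(0,1)$, and consider a minimum point of $tu-U$ on $\overline\Omega$. It is not an interior point with $y\neq0$, since there we would have $t^nf\geq f$. It is not an interior point with $y=0$ either. Indeed, at such a point the symmetric second differences of $u$ in the variable $y$ are $O(|y|^2)$, while those of $U$ are at least $2|y|^a$, and $a<2$. So the minimum point lies on $\partial\Omega$, and there $t(\varphi+s)\leq\varphi$. Thus $ts\leq(1-t)\max\varphi$. Letting $t\to1$ gives $s\leq0$, a contradiction.
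\end{proof}

\end{document}
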